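# Phase separation through exchanges in miscible binary mixtures of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bose statistics can make a symmetric two-component mixture phase separate although the usual miscibility criterion holds strictly. For a class of repulsive finite-range potentials in two and three dimensions, at high density, the ground state is mixed and the components de-mix on heating. The de-mixing temperature is found explicitly, and coexistence of two almost pure phases is proved in the thermodynamic limit. Distinguishable particles with the same Hamiltonian stay mixed, and the bosons mix again at high temperature. For exactly identical interactions in two dimensions, including dipolar ones, exchanges give partial de-mixing, with a mean square local polarization that approaches 1/3 in the dilute degenerate gas.

## 1. Introduction

Whether two fluids mix is usually decided by a competition between interactions and entropy. Binary Bose-Einstein condensates [1] allow this competition to be studied with tunable couplings. The standard criterion involves $\Delta=U_{aa}U_{bb}-U_{ab}^2$, where the $U$'s are the interaction strengths of species $a$ and $b$. Mean-field theory predicts separation for $\Delta<0$ and mixing for $\Delta>0$ [2].

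Jain and Boninsegni [3] proposed a second mechanism, de-mixing through exchanges. They simulated 40 and 100 trapped dipolar bosons in two dimensions with identical interactions, so that $\Delta=0$. Like particles aggregated at intermediate temperatures, and the effect disappeared when exchanges were switched off. They left open whether exchanges can de-mix a system with $\Delta>0$.

Hartree-Fock and Popov theories later predicted such a transition in the dilute gas [4]. Path-integral simulations did not find it [5]. They found a local imbalance caused by statistics, which decreases with system size [6]. On the rigorous side, bosons with spin-independent forces have a ferromagnetic ground state [7], and separation is known for Widom-Rowlinson models, in which the unlike repulsion dominates [8]. We know of no proof that exchanges can separate a miscible mixture.

In this article we give one. Theorem 1 establishes the effect of Ref. [3] for the homogeneous gas and shows that it is only partial. Theorem 2, the main result, gives complete de-mixing and true phase coexistence with $\Delta>0$. Theorem 3 shows that Bose statistics is responsible.

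The mechanism is a form of order by disorder [9], read off from the two-component Bogoliubov spectrum [10]. Our free energy bounds draw on rigorous Bogoliubov theory [11–13]. Our contour argument follows the pattern developed for Kac potentials [14].

## 2. Formulation

Both species have mass $M$, and $\hbar^2/2M=k_B=1$. The particles move in a cube $\Lambda$ of side $L$ in $d=2$ or $3$ dimensions, with

$$H=K+\sum_{i<j}V_{\sigma_i\sigma_j}(x_i-x_j),\qquad K=-\sum_i\nabla_i^2,\qquad \sigma_i\in\{a,b\}.$$

Let $n_a(x),n_b(x)$ be the density operators, $n=n_a+n_b$ and $s=n_a-n_b$. The interaction strengths are $U_{\sigma\sigma'}=\int V_{\sigma\sigma'}$.

Divide $\Lambda$ into *boxes* $B$ of side $\ell$. Put $N_B=\int_Bn$, $M_B=\int_Bs$ and $m_B=M_B/N_B$, with $m_B=0$ for an empty box. We measure de-mixing by

$$P=\frac{\sum_B\langle N_Bm_B^2\rangle}{\langle N\rangle}.$$

The mean fraction of like particles in the box of a randomly chosen particle is $(1+P)/2$. Thus $P=1$ means pure boxes, while random mixing at density $\rho$ gives $P\le1/(\rho\ell^d)$.

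Let $K_B$ be the Neumann kinetic energy in $B$, and $n_+$ the number of particles in $B$ outside its constant orbital. Then

$$K_B\ge\pi^2n_+/\ell^2.\tag{1}$$

We use throughout that the Gibbs state minimizes the free energy and that the entropy $S$ is subadditive. At $T=0$, free energies mean ground state energies and frequency sums become integrals. The letters $c,C$ denote positive constants.

## 3. Analytical results

### 3.1 Identical interactions

**Theorem 1.** *Let $d=2$, $T>0$ and $V_{aa}=V_{bb}=V_{ab}\ge0$, with a positive lower bound near the origin. Take $N_a=N_b$, periodic boundary conditions and $N/L^2\to\rho$. Suppose the ground state energy per particle is at most $e$ for large $L$. Then every limit point of $P$ satisfies*

$$\frac13-C\ell^2\Big(e+\frac{T^2}{\rho}\Big)\le P\le\frac13+\frac{2}{3\rho\ell^2},$$

*with a universal constant $C$.*

The potential $1/r^3$ of Ref. [3] is allowed. In a dilute degenerate gas, $e\ll\rho$ and $T\ll\rho$, so boxes can be chosen for which both errors are small. A particle then has twice as many like as unlike neighbours. At $T=0$, or for distinguishable particles, species and positions are independent and $P\le1/(\rho\ell^2)$.

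*Proof.* The free energy is at most $Ne$, and that of the ideal Hamiltonian $K/2$ is at least $-CT^2L^2$. Hence

$$\langle H-K/2\rangle\le N(e+CT^2/\rho).\tag{2}$$

In particular $\langle N_B^2\rangle$ stays bounded as $L\to\infty$.

Regard the species as a spin 1/2. Each spin multiplet has at most $N+1$ states, exactly one of which has $N_a=N_b$. So the free energy of our state $\Gamma$ exceeds the minimum over all $N$-particle states by at most $T\ln(N+1)$.

We now use an entropy form of the Mermin-Wagner argument [15]. Given $\epsilon>0$, in two dimensions there is a smooth compactly supported $\theta$ with $\theta=\pi/4$ on $B$ and $\int|\nabla\theta|^2\le\epsilon$. Place $k$ disjoint translates $\theta_j$ in $\Lambda$, with $k$ proportional to $L^2$. Choose independent uniform signs $\tau_j$, and rotate the spin of a particle at $x$ about the $y$ axis by $\sum_j\tau_j\theta_j(x)$. Let $\bar\Gamma$ be the resulting state, averaged over the signs.

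The interaction energy is unchanged. The kinetic terms linear in $\tau$ cancel, so the kinetic energy grows by at most $Ck\rho\epsilon$. Therefore

$$S(\bar\Gamma)-S(\Gamma)\le Ck\rho\epsilon/T+\ln(N+1).$$

Let $\boldsymbol\Sigma$ be the sum of the Pauli matrices of the particles in a box. In each of the $k$ translates of $B$, measure $(\Sigma^x+\Sigma^z)^2/2N_B$, set to zero when $N_B$ exceeds a fixed cutoff. By Holevo's bound and the independence of the signs, $S(\bar\Gamma)-S(\Gamma)$ is at least $k$ times the mutual information between one sign and its outcome.

Let $L\to\infty$ and then $\epsilon\to0$. By Pinsker's inequality the outcome has the same limiting law for both signs. The two signs turn the observable into $(\Sigma^x)^2/N_B$ and $(\Sigma^z)^2/N_B$. The bound on $\langle N_B^2\rangle$ removes the cutoff, and $\Gamma$ is invariant under rotations about $z$. Thus

$$\langle M_B^2/N_B\rangle-\tfrac13\langle\boldsymbol\Sigma^2/N_B\rangle\to0.$$

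The particles in the constant orbital have maximal total spin. The spin of the box therefore lies between $(N_B-2n_+)/2$ and $N_B/2$, which gives

$$N_B-4n_+\le\boldsymbol\Sigma^2/N_B\le N_B+2.$$

Now apply (1) and (2). ∎

### 3.2 Non-identical interactions

Fix smooth real radial functions $u,w$ supported in the unit ball, with $u\ge0$, $\int u=1$, $\int w=0$ and $w\ne0$. Put $U=g\,u*u$ with $g>0$, and $W=w*w$. Assume $|W|\le U/2$. This holds, for example, if $u>0$ in the open unit ball and $w$ is small and supported in a smaller ball.

Fix $\delta,\kappa\ge0$. For large $\rho$, set $\ell=\lceil\rho^{1/20}\rceil$, $R=\ell^{40}$ and

$$\begin{aligned}V_{aa}=V_{bb}&=\frac{U+W}{\rho}+\frac{2(\delta+\kappa)}{\rho^2}\,u*u,\\ V_{ab}&=\frac{U-W}{\rho}-\frac{2(\delta+\kappa)}{\rho^2}\,u*u+\frac{4\kappa}{\rho^2}J.\end{aligned}\tag{3}$$

Here $J=u*u*R^{-d}J_0(\cdot/R)$, where $J_0$ is a smooth even probability density, positive on $[-6,6]^d$ and supported in $(-7,7)^d$. We call the last term the *tail*. It supplies a surface tension that is easy to control, and $\kappa$ may be arbitrarily small.

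For large $\rho$, all three potentials are nonnegative and of finite range. Moreover $\hat V_{aa}(p)\ge|\hat V_{ab}(p)|$ for every $p$, so mean-field theory finds no instability at any wavelength. The mixing parameter is

$$\Delta=8\delta(g\rho+2\kappa)/\rho^4,$$

which is positive whenever $\delta>0$.

The Bogoliubov free energy at polarization $m\in[-1,1]$ is

$$f(m)=\int\!\frac{d^dp}{(2\pi)^d}\sum_\pm\Big[\frac{E_\pm-p^2}{2}+T\ln\big(1-e^{-E_\pm/T}\big)\Big],\tag{4}$$

$$E_\pm^2=p^4+p^2\Big[\hat U+\hat W\pm\sqrt{(\hat U-\hat W)^2+4m^2\hat U\hat W}\Big].$$

Define $D(T)=f(0)-f(1)$.

**Lemma 1.** *We have $f(m)\ge f(0)-m^2D(T)$. The function $D$ is continuous and strictly increasing, with $D(0)>0$ and $D(T)\to\infty$ as $T\to\infty$.*

*Proof.* Let $\psi(y)=T\ln[2\sinh(\sqrt y/2T)]$, or $\sqrt y/2$ at $T=0$. The integrand of (4) is $\psi(E_+^2)+\psi(E_-^2)-p^2$, and

$$\psi(y)-\psi(y')=\frac T2\sum_{\omega\in2\pi T\mathbb Z}\ln\frac{y+\omega^2}{y'+\omega^2}.\tag{5}$$

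The product $(E_+^2+\omega^2)(E_-^2+\omega^2)$ is affine and nonincreasing in $m^2$. So $f$ is concave in $m^2$, which gives the first claim. Also, every frequency contributes nonnegatively to $D$, and $\omega=0$ contributes $cT$.

The integrand of $D$ is $\psi(y+y_1)+\psi(y+y_2)-\psi(y+y_1+y_2)-\psi(y)$, where $y=p^4$, $y_1=2p^2\hat U$ and $y_2=2p^2\hat W$. By analyticity, $y_1y_2>0$ almost everywhere. The integrand is then positive because $\psi$ is strictly concave. It increases with $T$ because $\partial_T\psi'(y)=[8T^2\sinh^2(\sqrt y/2T)]^{-1}$ is strictly decreasing in $y$. Continuity follows by dominated convergence. ∎

We use the grand canonical ensemble with hard walls and equal chemical potentials $\mu=g-V_{aa}(0)/2$. To select a phase, we let the $b$ particles feel the wall potential $(4\kappa/\rho)\int_{\Lambda^c}J(x-y)\,dy$. This is the potential that the tail would produce if the outside were filled with species $a$. The side $L$ is a multiple of $R$.

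**Theorem 2.** *Fix $T\ge0$. Let $L\to\infty$, along any subsequence, and then $\rho\to\infty$. Then $\langle N\rangle/(\rho L^d)\to1$, and:*

*(a) $P\to0$ if $D(T)<\delta$, and $P\to1$ if $D(T)>\delta$.*

*(b) If $\kappa>0$, $T>0$ and $D(T)\ge\delta+\kappa$, then $\langle N_b\rangle/\langle N\rangle\to0$.*

For any $\delta>D(0)$, the ground state is therefore mixed, and the system de-mixes completely above the unique temperature $T_*$ with

$$D(T_*)=\delta.$$

Part (b) gives phase coexistence at every sufficiently large *fixed* $\rho$. A boundary term selects an almost pure $a$ phase throughout the infinite volume, and by symmetry the opposite wall selects $b$. The wall does not change the limiting pressure, which is even and convex in $\mu_a-\mu_b$. The pressure thus has a kink at $\mu_a=\mu_b$. The temperature threshold in (b) tends to $T_*$ as $\kappa\to0$.

**Theorem 3.** *Take the potentials (3), periodic boundary conditions, $N_a=N_b$ and density $\rho(1+o(1))$. In the same order of limits, $P\to0$ in both of these cases:*

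*(a) distinguishable particles at any fixed $T>0$;*

*(b) bosons at $T=t\rho^{2/d}$, with $t$ fixed above the condensation point of the ideal mixture (any $t>0$ if $d=2$).*

### 3.3 Free energy bounds

From now on $o(\cdot)$ refers to $\rho\to\infty$ and is uniform in the state and the region. Define

$$h(x)=\frac{g}{2\rho}(u*n-\rho)^2+\frac1{2\rho}(w*s)^2+\frac{\delta+\kappa}{\rho^2}(u*s)^2\ge0.$$

Expanding the squares gives

$$H-\mu N=K+\int_{\mathbb R^d}\big(h-g\rho/2\big)\,dx+\mathcal T,$$

where $\mathcal T\ge0$ is the energy of the tail and the wall potential. Write $F[\Gamma]=\langle H-\mu N\rangle-TS(\Gamma)$, and let $F_0$ be the same functional without $\mathcal T$. Put

$$G(m)=(\delta+\kappa)m^2+f(m),\qquad Y_B=|N_B/\rho-\ell^d|,\qquad\lambda=\ell^{1/2}.$$

Let $B^\circ$ be the set of points of $B$ at distance at least 1 from its boundary, and let $H_B=K_B+\int_{B^\circ}h$.

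**Lemma 2.** *Every state on the Fock space of $B$ satisfies*

$$\langle H_B\rangle-TS\ge\langle\ell^dG(m_B)+\lambda Y_B\rangle-o(\ell^d).$$

*Proof. Step 1: the particle number.* Let $v=u*1_{B^\circ}$. Then $0\le v\le1$ and $\int_B(1-v)\le C\ell^{d-1}$. Splitting off the constant orbital gives $\sum_i(1-v(x_i))\le CN_B/\ell+2n_+$. Since $\sum_iv(x_i)=\int_{B^\circ}u*n$, it follows that

$$Y_B\le2\int_{B^\circ}|u*n/\rho-1|+C\ell^{d-1}+4n_+/\rho.$$

By (1) and the first term of $h$,

$$H_B/\ell\ge3\lambda Y_B-o(\ell^d).$$

It now suffices to show that, at fixed $(N_a,N_b)$, the free energy of $(1-1/\ell)H_B$ is at least $\ell^dG(m_B)-\lambda Y_B-o(\ell^d)$. Indeed, one spare term $\lambda Y_B$ then controls the sum over sectors, because $\sum_{N_a,N_b}e^{-\lambda Y_B/T}$ is bounded by a power of $\rho$ and $\ln\rho=o(\ell^d)$.

If $Y_B\ge\ell^{d-1/4}$, drop $h$ and use the ideal gas bound $-C\ell^d$. Otherwise the numbers $\nu_\sigma=N_\sigma/(\rho\ell^d)$ satisfy $\nu_a+\nu_b=1+o(1)$. We omit the factor $1-1/\ell$, since it only rescales the temperature and the free energy, and the estimates below are uniform for bounded $T$.

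*Step 2: reduction to a quadratic Hamiltonian.* Deleting the particles in the constant orbital embeds the sector in the Fock space of the nonconstant modes [12]. Let $v=u(x-\cdot)$ or $w(x-\cdot)$, with $x\in B^\circ$. Let $\phi_\sigma(v)$ be the sum of the creation and annihilation operators of the nonconstant part of $v$. Then

$$\int v\,n_\sigma=\rho\nu_\sigma\!\int v+\sqrt{\rho\nu_\sigma}\,\phi_\sigma(v)+\mathcal E,\qquad\|\mathcal E\Psi\|\le C\|(n_++1)\Psi\|.$$

The error $\mathcal E$ changes $n_+$ by at most one. It collects the terms quadratic in the excitations and the replacement of $\sqrt{N_\sigma-n_{+,\sigma}}$ by $\sqrt{N_\sigma}$. These roots differ by at most $\sqrt{n_+}$, so the bound is uniform in the polarization.

Each of the operators $Z=\sqrt g\,(u*n-\rho)(x)$ and $Z=(w*s)(x)$ thus has the form $\sqrt\rho\,(z+\Phi)+\mathcal E$, with $z$ a real number and $\Phi$ linear in the $\phi_\sigma$.

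Choose smooth functions $\chi_1,\chi_2$ of $n_+/\rho^{1/3}$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ below $1/2$ and $\chi_1=0$ above 1. Then $\|[\chi_1,\Phi]\|\le C\rho^{-1/6}$ and $\|\chi_1\mathcal E\|\le C\rho^{1/3}$. Hence

$$\rho^{-1}\|Z\Psi\|^2\ge\rho^{-1}\|\chi_1Z\Psi\|^2\ge(1-1/\ell)\|(z+\Phi)\chi_1\Psi\|^2-C\ell\rho^{-1/3}\|\Psi\|^2.$$

Similarly, $\chi_1(u*s)/\rho=(\nu_a-\nu_b)\chi_1+O(\rho^{-1/3})$ in norm. Since $K_B$ commutes with $n_+$,

$$H_B\ge\chi_1\big[H_2+(\delta+\kappa)m_B^2\ell^d\big]\chi_1+\chi_2\big[K_B/2+c\rho^{1/3}\ell^{-2}\big]\chi_2-o(\ell^d),$$

$$H_2=K_B+\frac{1-1/\ell}{2}\int_{B^\circ}\sum_Z(z+\Phi)^2dx.$$

The map $\Psi\mapsto(\chi_1\Psi,\chi_2\Psi)$ is an isometry. By the min-max principle, the partition function is at most $e^{o(\ell^d)/T}$ times the sum of those of the two brackets. The second is negligible, because $\rho^{1/3}\ell^{-2}\gg\ell^d$.

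A displacement of the fields removes the linear terms in $H_2$. It leaves the minimum of a nonnegative classical quadratic function as an additive constant. For a lower bound we may therefore set $z=0$.

*Step 3: evaluation.* Now $H_2=K_B+\frac12\phi\cdot A\phi$, with $A\ge0$ real and of trace class. Let $\varepsilon$ be the Neumann operator $-\nabla^2$ on nonconstant functions. The squared frequencies are the eigenvalues of $\varepsilon^2+2\varepsilon^{1/2}A\varepsilon^{1/2}$. By (5), the free energy is

$$\mathcal F(A)=\mathcal F(0)+\frac T2\sum_\omega\operatorname{Tr}\ln\big(1+\mathcal G_\omega^{1/2}A\,\mathcal G_\omega^{1/2}\big),\qquad\mathcal G_\omega=\frac{2\varepsilon}{\varepsilon^2+\omega^2}.$$

Define $A'\ge A$ by dropping the factor $1-1/\ell$, integrating over all $x\in B$, and adding the mirror images of $u,w$ in the faces of $B$, as in Ref. [13]. In the cosine basis, $A'$ splits into $2\times2$ matrices $A'(p)$, with trace $(\nu_a+\nu_b)(\hat U+\hat W)$ and determinant $4\nu_a\nu_b\hat U\hat W$.

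So $\mathcal F(A')$ is a Riemann sum for (4). The summand decays rapidly and has at most a logarithmic singularity, uniformly in the $\nu_\sigma$. Hence $\mathcal F(A')=\ell^d(f(m_B)+o(1))$.

Finally, each normalized cosine has weight at most $C/\ell$ in $B\setminus B^\circ$. Concavity of the logarithm gives

$$\mathcal F(A')-\mathcal F(A)\le\tfrac12\operatorname{Tr}\Big[(A'-A)\coth\frac{\varepsilon}{2T}\Big]\le\frac C\ell\sum_{p\ne0}(\hat U+\hat W)\coth\frac{p^2}{2T}\le C\ell^{d-1}\ln\ell.\quad∎$$

Group the boxes into *blocks* of side $R$. Let $\Omega$ be a union of blocks, and $N_\partial$ the number of particles in the boxes that touch $\partial\Omega$. For any fixed $C_1$, every state in $\Omega$ satisfies

$$F_0\ge-\frac{g\rho}{2}|\Omega|+\sum_{B\subset\Omega}\langle\ell^dG(m_B)+\lambda Y_B\rangle+C_1\langle N_\partial\rangle-o(|\Omega|).\tag{6}$$

To see this, use subadditivity and apply Lemma 2 to the interior boxes. On the unit neighbourhood of the boundary boxes, use $h\ge(C_1+2)\,u*n-C\rho$. One of the two extra multiples of $N_\partial$ covers $\lambda Y_B\le\lambda\ell^d+N_B$. The other covers the entropy, since $\langle K_B+N_B\rangle-TS\ge-C\ell^d$. The integrand $h-g\rho/2$ vanishes farther than 1 from $\Omega$. All boundary errors are at most $C\rho\ell|\Omega|/R=o(|\Omega|)$.

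**Lemma 3.** *Let $m\in\{0,1\}$ and $\nu_{a,b}=(1\pm m)/2$. There is a state in a block, with no particles within distance 5 of its boundary, such that*

$$F_0\le R^d\big(G(m)-g\rho/2+o(1)\big),$$

*and, pointwise, $\langle n_\sigma(x)\rangle\le\rho(\nu_\sigma+o(1))$ and $\langle n_a(x)n_b(y)\rangle\le\rho^2(\nu_a\nu_b+o(1))$.*

*Proof.* Use the sine modes of the concentric cube of side $R-10$, and fix $k>1$. For $1/k\le|p|\le k$, put the two modes of momentum $p$ in the Gibbs state of their kinetic energy plus $\frac12\phi\cdot A'(p)\phi$. Leave the other modes empty. Then displace the field of species $\sigma$ by $\sqrt{\rho\nu_\sigma}$ times a smooth cutoff, which falls from 1 to 0 within distance 1 of the faces.

The boundary layer costs at most $C_k\rho R^{d-1}$. Away from it, each $Z$ equals $\sqrt\rho\,\Phi$ plus a term quadratic in the Gaussian fluctuations. Wick's theorem gives

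$$\langle h\rangle=\tfrac12\sum_Z\langle\Phi^2\rangle+(\delta+\kappa)m^2+O(C_k/\rho).$$

In this region, convolution with $u$ or $w$ multiplies a sine mode by $\hat u(p)$ or $\hat w(p)$. Adding the kinetic energy and entropy therefore gives, as an upper bound, a Riemann sum for (4). The empty modes cause an error per unit volume that vanishes as $k\to\infty$.

By Wick's theorem, the two densities exceed $\rho\nu_\sigma$ and $\rho^2\nu_a\nu_b$ by at most $C_k$ and $C_k\rho$. Let $k\to\infty$ slowly with $\rho$. ∎

*Proof of Theorem 2(a).* A product of the states of Lemma 3 shows that, as $L\to\infty$, the Gibbs state satisfies

$$F/L^d+g\rho/2\le\kappa+\min\{f(0),\,\delta+f(1)\}+o(1).$$

For the lower bound, put $J_{BB'}=\ell^d\inf_{x\in B,\,y\in B'}J(x-y)$. This matrix is symmetric. Its row sums are at most 1, and equal $1-o(1)$ away from the walls. With $t_B=\min\{1,N_B/\rho\ell^d\}\ge1-Y_B/\ell^d$,

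$$\mathcal T\ge\kappa\ell^d\sum_{B,B'}J_{BB'}t_Bt_{B'}(1-m_Bm_{B'})\ge\kappa\ell^d\sum_B(1-m_B^2)-4\kappa\sum_BY_B-o(L^d).$$

Combine this with (6). Writing a bar for the average over boxes, we get

$$\overline{\langle\delta m_B^2+f(m_B)\rangle}+(\lambda-4\kappa)\ell^{-d}\,\overline{\langle Y_B\rangle}\le\min\{f(0),\,\delta+f(1)\}+o(1).$$

By Lemma 1, the first term is at least $f(0)+(\delta-D)\overline{\langle m_B^2\rangle}$. It follows that

$$\overline{\langle Y_B\rangle}=o(\ell^d),\tag{7}$$

and that $\overline{\langle m_B^2\rangle}$ tends to 0 if $D<\delta$ and to 1 if $D>\delta$. By (7), the density is $\rho(1+o(1))$ and $P=\overline{\langle m_B^2\rangle}+o(1)$. ∎

### 3.4 Phase coexistence

*Proof of Theorem 2(b).* Lemma 1 and the hypothesis give $G(m)\ge G(1)$ for all $m$. We show that interfaces are improbable by cutting them out of the state and replacing them with the $a$ phase.

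*Step 1: contours.* Index the blocks of $\mathbb R^d$ by $j\in\mathbb Z^d$. Distance and connectedness of blocks refer to the maximum norm. Put $\xi_a=n_a/\rho+1_{\Lambda^c}$ and $\xi_b=n_b/\rho$, so that

$$\mathcal T=4\kappa\iint J(x-y)\,\xi_a(x)\,\xi_b(y)\,dx\,dy.$$

We call $R^{-d}\int\xi_\sigma$ over a set its $\sigma$-*mass*.

Choose smooth functions $0\le\beta_j\le1$, equal to 1 on block $j$, supported in that block and its neighbours, and with $|\nabla\beta_j|^2\le C\beta_j/R^2$. Let $X_{\sigma j}=R^{-d}\int\beta_j\xi_\sigma$, and fix a small $\zeta>0$. If $X_{aj}+X_{bj}\le4^d$, give block $j$ the label

- $\eta_j=+$ when $X_{bj}\le\zeta$;
- $\eta_j=-$ when $X_{aj}\le\zeta<X_{bj}$.

In all other cases put $\eta_j=0$. A block is *bad* if its label is 0 or differs from that of a neighbour. Bad blocks lie within distance 2 of $\Lambda$. A *contour* $\gamma$ is a maximal set of bad blocks linked by steps of length at most 100. Let $\hat\gamma$ be its 50-neighbourhood.

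We use the following fact [16]. If a subset of $\mathbb Z^d$ and its complement are connected, and one of them is finite, then the sites of the subset adjacent to the complement form a connected set.

It implies that $\eta$ is constant on the blocks of $\hat\gamma$ bordering any one component of $\hat\gamma^c$. So $\eta$ extends from $\hat\gamma\setminus\gamma$ to a sign $\bar\eta$ that is constant on each component of $\gamma^c$.

Suppose $\eta_j\ne+$. Then $j$ lies in a finite component of the complement of the infinite cluster of non-bad blocks. The inner boundary of that component is connected and consists of bad blocks. Hence there is a contour $\gamma$ within distance $|\gamma|$ of $j$, with $\bar\eta=+$ at infinity.

Fix such a $\gamma$ and the labels on $\hat\gamma$. We shall bound the probability of these labels by $e^{-c\zeta R^d|\gamma|}$.

*Step 2: a tilted state.* Let $r_j$ be the distance from the point $(X_{aj},X_{bj})$ to the set on which block $j$ has its prescribed label. With $\Gamma$ the Gibbs state, define

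$$\Xi=-\frac{\lambda R^d}{T}\sum_{j\in\hat\gamma}r_j,\qquad p_\gamma=\operatorname{Tr}e^{\Xi}\Gamma,\qquad\tilde\Gamma=p_\gamma^{-1}e^{\Xi/2}\,\Gamma e^{\Xi/2}.$$

The probability in question is at most $p_\gamma$. In Steps 2–4, $\langle\cdot\rangle$ refers to $\tilde\Gamma$.

Integration by parts on each eigenfunction of $H$ gives

$$\langle H-\mu N\rangle=p_\gamma^{-1}\operatorname{Tr}\big[e^\Xi\Gamma(H-\mu N)\big]+\tfrac14\langle|\nabla\Xi|^2\rangle,$$

where the gradient is taken in all particle coordinates. The Araki-Lieb-Thirring inequality [17] states that $\operatorname{Tr}(e^{\Xi/2}\Gamma e^{\Xi/2})^t\le\operatorname{Tr}e^{t\Xi}\Gamma^t$ for $t\ge1$. Equality holds at $t=1$, and differentiating there gives

$$\ln p_\gamma-S(\tilde\Gamma)\le\langle\Xi\rangle+p_\gamma^{-1}\operatorname{Tr}e^\Xi\Gamma\ln\Gamma.$$

Since $T\ln\Gamma=F[\Gamma]-(H-\mu N)$, these two relations yield

$$T\ln p_\gamma\le\big\langle T\Xi+\tfrac14|\nabla\Xi|^2\big\rangle-\big(F[\tilde\Gamma]-F[\Gamma]\big).\tag{8}$$

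Whenever $r_j>0$ we have $X_{aj}+X_{bj}\le C(1+r_j)$. The bound on $\nabla\beta_j$ therefore gives

$$|\nabla\Xi|^2\le C\lambda^2R^{d-2}\rho^{-1}\sum_{j\in\hat\gamma}(1+r_j).\tag{9}$$

*Step 3: removing the contour.* Let $\Omega$ be the union of the blocks within distance 20 of $\gamma$. Choose a smooth $\theta$ with values in $[0,\pi/2]$, equal to 0 outside $\Omega$ and to $\pi/2$ farther than one length unit from $\Omega^c$. Taking $\theta$ proportional to the square of a cutoff ensures $|\nabla\theta|^2\le C\sin\theta$.

Apply the second quantization of the isometry $\varphi\mapsto(\cos\theta\,\varphi)\oplus(\sin\theta\,\varphi)$, as in Ref. [18]. The joint law of the positions is unchanged. Each particle is independently marked as *removed* with probability $q_i=\sin^2\theta(x_i)$, and as *kept* otherwise. The two reduced states satisfy

$$F[\tilde\Gamma]\ge F_0[\Gamma_{\rm kept}]+F_0[\Gamma_{\rm rem}]+\Big\langle\mathcal V-\sum_i|\nabla\theta(x_i)|^2+\mathcal T\Big\rangle,$$

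where $\mathcal V\ge0$ is the interaction between the two groups, excluding the tail.

Cover the support of $\nabla\theta$ by $CR^{d-1}|\gamma|$ small disjoint cells, within which all pair potentials without the tail exceed $c/\rho$. In one cell put $Q=\sum q_i$ and $Q'=\sum(1-q_i)$. The gradient term there is at most $C\sum\sqrt{q_i}\le C(Q+\sqrt{QQ'})$. The mean of $\mathcal V$ there is at least $(c/\rho)(QQ'-Q)$. The first exceeds the second by at most $C\rho+CQ$.

Summed over cells, this loss is at most $C\langle N_\partial\rangle+o(R^d|\gamma|)$, where $N_\partial$ counts removed particles. It is absorbed by (6), applied to $\Gamma_{\rm rem}$ in $\Omega\cap\Lambda$.

Now build a state $\Gamma'$. In $\Gamma_{\rm kept}$, interchange the species wherever $\bar\eta=-$. Then fill each block of $\Omega\cap\Lambda$ independently with the state of Lemma 3 for $m=1$. The new particles meet the kept ones only through the tail.

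The interchange preserves the entropy and energy of the kept particles. Indeed, kept particles lie in blocks at distance at least 20 from $\gamma$, and interact over at most 7 blocks. Interacting ones therefore share the same $\bar\eta$. Those within range of the wall have $\bar\eta=+$, since a straight outward path joins them to infinity without meeting $\gamma$.

Let $\mathcal Y=\sum_{B\subset\Omega\cap\Lambda}Y_B$, evaluated on the removed particles. From $F[\Gamma]\le F[\Gamma']$, (6) and $G\ge G(1)$ we obtain

$$F[\tilde\Gamma]-F[\Gamma]\ge\lambda\langle\mathcal Y\rangle+\langle\mathcal T\rangle-\langle\mathcal T\rangle_{\Gamma'}-o(R^d|\gamma|).\tag{10}$$

*Step 4: the tail energy.* Count the part of $1_{\Lambda^c}$ inside $\Omega$ as removed and then restored, and the rest as kept. For each block $j$, let $\epsilon_j$ be the sum of all the terms $r_k$ of $\Xi$ and $R^{-d}Y_B$ of $\mathcal Y$ that lie within distance 7 of $j$. The constants below do not depend on $\zeta$.

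First consider pairs of removed particles. For $j\in\gamma$, let $Z_a,Z_b$ be the masses of the cube of side $5R$ centred on block $j$. Always $Z_a+Z_b\ge1-\epsilon_j$. Since $j$ is bad, at least one of three cases occurs among $j$ and its neighbours.

- Some block $k$ has $X_{ak}+X_{bk}\ge4^d-2r_k$. The support of $\beta_k$ has mass at most $3^d+\epsilon_j$, so $\epsilon_j\ge c$.
- Some block $k$ has $X_{ak},X_{bk}\ge\zeta-r_k$.
- Labels $+$ and $-$ are both prescribed. The first gives $Z_a\ge1-\zeta-\epsilon_j$, and the second gives $Z_b\ge\zeta-\epsilon_j$.

In every case $Z_aZ_b\ge\zeta/8-C\epsilon_j$. Now $J\ge cR^{-d}$ between any two points of such a cube, and the cubes have bounded overlap. The removed pairs therefore carried tail energy at least $R^d\sum_{j\in\gamma}(c\zeta-C\epsilon_j)$. By Lemma 3, the new pairs carry $o(R^d|\gamma|)$.

Next consider a kept particle at $y$, in a block $j$ within range of $\Omega$. All blocks within its range have the prescribed label $\bar\eta_j$. Call the species which that label limits to $\zeta$ the minority. If the particle is of the minority species, the removed majority species acted on it with

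$$J*\xi^{\rm rem}_{\rm maj}(y)\ge J*1_\Omega(y)-C\min\{1,\zeta+\epsilon_j\}-o(1).$$

Here we used the box counts to bound the total removed density from below, and subtracted the minority mass. The variation of $J$ across a box contributes only $O(\ell/R)$.

In $\Gamma'$ the corresponding quantity is at most $J*1_\Omega(y)+o(1)$. The minority mass of block $j$ is at most $\zeta+r_j$. Its tail energy thus increases by at most $CR^d(\zeta^2+\epsilon_j)+o(R^d)$.

The kept majority has mass at most $4^d+2r_j$ in block $j$. Among the new particles it interacts only with species $b$, whose mass is $o(1)$. Altogether,

$$\langle\mathcal T\rangle-\langle\mathcal T\rangle_{\Gamma'}\ge\big(c\zeta-C\zeta^2-o(1)\big)R^d|\gamma|-C\Big\langle\mathcal Y+R^d\sum_{j\in\hat\gamma}r_j\Big\rangle.\tag{11}$$

*Step 5: summation.* Insert (9)–(11) into (8). As $\lambda\to\infty$, the terms in $\mathcal Y$ and $r_j$ have negative total coefficients. For small $\zeta$ and large $\rho$, we get $p_\gamma\le e^{-c\zeta R^d|\gamma|}$.

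There are at most $C^k$ labelled contours of size $k$ within distance $k$ of a given block. Hence $\operatorname{Prob}(\eta_j\ne+)=o(1)$, uniformly in $j$ and $L$.

A block labelled $+$ contains at most $\zeta\rho R^d$ particles of species $b$. Any block contains at most $\rho R^d+\rho\sum Y_B$ particles, the sum running over its boxes. With (7), this gives $\langle N_b\rangle\le(\zeta+o(1))\rho L^d$ in the Gibbs state. Since $\zeta$ is arbitrarily small, the proof is complete. ∎

### 3.5 Distinguishable particles and high temperatures

*Proof of Theorem 3.* Let $\Gamma$ be the Gibbs state and $\Gamma_0$ the ideal gas state with the same statistics.

(a) In $h$, replace $u*n-\rho$ by $u*n-N/L^d$. This only shifts $H$ by a constant. Under $\Gamma_0$ the positions are independent and uniform, so $\langle\int h+\mathcal T\rangle_0\le CL^d$. Because $\int h+\mathcal T\ge0$, the relative entropy of $\Gamma$ with respect to $\Gamma_0$ is at most $CL^d/T$.

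Under $\Gamma_0$ the species can be regarded as independent fair signs conditioned on $N_a=N_b$, an event of probability at least $1/(N+1)$. For independent signs, the mean of $e^{N_Bm_B^2/4}$ is at most $\sqrt2$. The entropy inequality gives

$$\tfrac14\sum_B\langle N_Bm_B^2\rangle\le CL^d/T+\ln(N+1)+(L/\ell)^d\ln\sqrt2.$$

Thus $P\le C/(\rho T)+C/(\rho\ell^d)$ in the thermodynamic limit.

(b) The direct and exchange energies in $\Gamma_0$ are at most $CN$, since $|\hat V_{\sigma\sigma'}|\le C/\rho$. The potentials are nonnegative, so in $\Gamma$, for large $L$,

$$\langle K\rangle-TS\le\mu_0N-2L^d\,\Pi(\mu_0)+CN.$$

Here $\Pi$ is the pressure of one ideal species and $\mu_0\le-cT$ is its chemical potential.

Fix a small $y>0$. Subadditivity over boxes and $e^{y|M_B|}\le e^{yM_B}+e^{-yM_B}$ give

$$\langle K\rangle-TS\ge\mu_0N+yT\sum_B\langle|M_B|\rangle-L^d\big[\Pi(\mu_0+yT)+\Pi(\mu_0-yT)+o(T\rho)\big].$$

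We have replaced the Neumann sums by integrals, which is allowed because $\ell^2T\to\infty$. The second difference of $\Pi$ is at most $Cy^2T\rho$, and $T\to\infty$. Hence $P\le\sum_B\langle|M_B|\rangle/N\le Cy+o(1)$. Let $y\to0$. ∎

## 4. Conclusions

With identical interactions in two dimensions, de-mixing through exchanges survives the thermodynamic limit, but in well-populated boxes the local polarization cannot exceed $P\approx1/3$. An arbitrarily small difference between the like and unlike potentials can make the de-mixing complete, even with $\Delta>0$. For the potentials (3) with $\delta>D(0)$, the system is mixed at low temperature, de-mixed above $T_*$, and mixed again when $T$ is a large enough multiple of $\rho^{2/d}$. Heating favours separation because $D$ increases with $T$: the excitations of the pure phases carry more entropy than those of the mixture.

The results have several limits:

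- They concern homogeneous systems.
- Theorem 2 requires high density. It also shows that, at fixed $T$, de-mixing needs $\Delta/U_{aa}^2$ to be of order $1/\rho$ or smaller.
- Mixing is proved in the sense $P\to0$.
- Long-range order is proved only for $\kappa>0$, although complete local de-mixing also holds for $\kappa=0$.
- We have not located the upper transition.

Finally, the difference $V_{aa}-V_{ab}$ changes sign with distance, so there is no conflict with the dilute hard-sphere simulations of Ref. [5].
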